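\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bN{\mathbb N}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\bS{\mathbf S}
\def\eps{\varepsilon}

\title[Asymptotics by genus and even gaps]{Asymptotic enumeration of numerical semigroups\\ by genus and even gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Math. Subj. Class.}: Primary 20M14; Secondary 05A15, 05A16}
\thanks{{\em Keywords}: numerical semigroup, even gap, $f_\gamma$ sequence, graph container, local limit theorem}

\begin{document}

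\begin{abstract}
Let $N_\gamma(g)$ count the numerical semigroups of genus $g$ with $\gamma$ even gaps. Bernardini and Torres proved that $N_\gamma(g)$ attains its maximum $f_\gamma$ exactly when $g\geq 3\gamma$, and they conjectured that $f_\gamma$ grows like $\varphi^{2\gamma}$, where $\varphi$ is the golden number. We disprove this by showing that $f_\gamma/(1+\sqrt3)^\gamma$ tends to a positive constant. We also show that $N_\gamma(g)/f_\gamma$ passes from $0$ to $1$, with a Gaussian profile, around $g=\theta\gamma$, where $\theta=(7+\sqrt3)/4$, and we give an asymptotic formula for $N_\gamma(g)$ for every ratio $g/\gamma$ in $(3/2,\theta)$. Finally, for large $\gamma$ we prove that $N_\gamma(g+1)>N_\gamma(g)$ whenever $3\gamma/2\leq g\leq\theta\gamma$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $S$ be a {\em numerical semigroup}, that is, a cofinite subset of $\bN_0$ which contains $0$ and is closed under addition. The elements of $\bN_0\setminus S$ are its {\em gaps}, and their number is its {\em genus}. We write $m=m(S)$ for the least positive element of $S$ (the {\em multiplicity}) and $F=F(S)$ for the largest integer outside $S$ (the {\em Frobenius number}). For general background see the book \cite{GS-R}, and for counting problems see the survey \cite{Kaplan}.

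The number $n_g$ of numerical semigroups of genus $g$ has been much studied. Zhai \cite{Zhai} proved that $n_g/\varphi^g$ has a positive finite limit, where $\varphi=(1+\sqrt5)/2$. Bacher \cite{Bacher} and Zhu \cite{Zhu} found other proofs, which give an exponentially small error. A recent preprint of Liu \cite{Liu} gives a computer-assisted proof that $n_{g+1}\geq n_g$ for all $g$.

Less is known about the family $\cS_\gamma(g)$ of semigroups of genus $g$ with exactly $\gamma$ even gaps. Its cardinality $N_\gamma(g)$ is nonzero if and only if $2g\geq3\gamma$. The main result of Bernardini and Torres \cite[Sects. 3, 4]{BT} is that
\begin{equation}\label{eq1.1}
N_\gamma(g)\leq f_\gamma\, ,\quad\text{with equality if and only if $g\geq3\gamma$}\, .
\end{equation}
Here $f_\gamma=1,2,7,23,68,200,\ldots$ is a sequence which Bras-Amor\'os \cite{Amoros} had defined by means of semigroup-closed sets; for our purposes $f_\gamma=N_\gamma(3\gamma)$ may serve as the definition. They also proved that $f_\gamma/2^\gamma\to\infty$ and $f_\gamma\leq 2^\gamma n_\gamma$, which places the growth rate of $f_\gamma$ between $2$ and $2\varphi=3.236\ldots$, and they raised two questions:
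\begin{enumerate}
\item[\rm(A)] Does $f_\gamma/\varphi^{2\gamma}$ tend to a positive constant?
\item[\rm(B)] Is $N_\gamma(g+1)>N_\gamma(g)$ whenever $3\gamma/2\leq g<3\gamma$?
\end{enumerate}
Bernardini \cite{Bernardini} later described $\cS_\gamma(g)$ through lattice points of polytopes, and checked monotonicity for the semigroups whose least positive even element is $4$. We know of no further progress on (A) or (B), and of no earlier asymptotic formula for $N_\gamma(g)$.

In this paper we estimate both sides of (\ref{eq1.1}). For the right-hand side, Theorem \ref{thm4.1} gives a constant $\kappa>0$ such that
\begin{equation}\label{eq1.2}
f_\gamma=\kappa\,(1+\sqrt3)^\gamma+O(c^\gamma)\quad\text{for some $0<c<1+\sqrt3$}\, .
\end{equation}
Since $1+\sqrt3=2.732\ldots$ and $\varphi^2=2.618\ldots$, the answer to (A) is negative. For the left-hand side, set
$$
\theta:=\frac{7+\sqrt3}{4}=2.183\ldots\, ,\qquad \sigma_0:=\sqrt{\frac{3+4\sqrt3}{24}}\, ,
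$$
and let $\Phi$ be the standard normal distribution function. Theorem \ref{thm5.1} states that, as $\gamma\to\infty$ and uniformly in $g$,
\begin{equation}\label{eq1.3}
\frac{N_\gamma(g)}{f_\gamma}=\Phi\left(\frac{g-\theta\gamma}{\sigma_0\sqrt\gamma}\right)+o(1)\, .
\end{equation}
Thus the threshold for asymptotic equality in (\ref{eq1.1}) is $\theta\gamma$, well below $3\gamma$. The same theorem determines $N_\gamma(g)$ up to a factor $1+o(1)$ for each ratio $g/\gamma$ in $(3/2,\theta)$.

As for (B), Theorem \ref{thm6.1} gives a positive answer for large $\gamma$ in a range which starts at $g=3\gamma/2$ and extends a little beyond $g=\theta\gamma$. The rest of (B) is not settled here.

All of this rests on the generating function of $N_\gamma(g)$ in two variables. In Section \ref{s2} we extract from it an explicit denominator. We use the translations of \cite{BT}, together with the idea of splitting off an unconstrained block, which was applied to $n_g$ by Zhao \cite{Zhao}, Bacher and Zhu. In Section \ref{s3}, the core of the paper, we show that the numerator converges beyond the relevant zeros of the denominator. Like Zhu \cite{Zhu} and Li \cite{Li}, we encode the restrictions imposed by many large gaps in a graph. In place of their Kunz coordinates and homomorphism bounds we use the container algorithm of Kleitman and Winston \cite{KW} and a stability argument. Sections \ref{s4} and \ref{s5} contain the asymptotic formulas, and Section \ref{s6} treats (B). The only result on semigroups that our theorems take from the literature is (\ref{eq1.1}).

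\section{On the generating function of $N_\gamma(g)$}\label{s2}

For a numerical semigroup $S$, let $\gamma=\gamma(S)$ and $h=h(S)$ be its numbers of even and odd gaps. Let $m_0$ and $m_1$ be its least positive even and odd elements, so that $m=\min(m_0,m_1)$. Let $\ell$ be the largest even integer outside $S$; thus $\ell=-2$ when $\gamma=0$. When we describe semigroups, intervals consist of integers.

\begin{lemma}\label{lemma2.1}
We have $\ell\leq4\gamma$, $\ell\leq 4h$ and $F\leq\ell+m_1$.
\end{lemma}

\begin{proof}
The map $n\mapsto\ell-n$ sends each element of $S\cap[0,\ell]$ to a gap of the same parity. Hence at least half of the even integers and half of the odd integers in $[0,\ell]$ are gaps. An integer $n>\ell+m_1$ lies in $S$, because one of $n$, $n-m_1$ is even and larger than $\ell$.
\end{proof}

Put $w(S):=x^{\gamma(S)}y^{h(S)}$, and let $w(\cT):=\sum_{S\in\cT}w(S)$ for a family $\cT$. We shall study
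$$
\cN(x,y):=\sum_S w(S)=\sum_{\gamma,g}N_\gamma(g)\,x^\gamma y^{g-\gamma}
$$
through the formal power series $P=\sum p_{ij}x^iy^j$ defined by
\begin{equation}\label{eq2.1}
\cN(x,y)=\frac{P(x,y)}{(1-y)(1-\lambda)}\, ,\qquad \lambda=\lambda(x,y):=x(1+x)\,y(1+y)\, .
\end{equation}

\begin{definition}\label{def2.1}
For each choice of sign, let $\eps^\pm(S):=1$ if there are odd $s,s'\in S$, possibly equal, with $s+s'\pm4\notin S$. Otherwise let $\eps^\pm(S):=0$. We call $S$ {\em tight} if $2m_1\leq\ell+4$.
\end{definition}

If $S$ is not tight, then $\eps^+(S)=\eps^-(S)=0$.

\begin{lemma}\label{lemma2.2}
$(1-y)\,\cN=\sum_S\big(\eps^-(S)-y\,\eps^+(S)\big)w(S)$.
\end{lemma}

\begin{proof}
Let $S^\pm$ be obtained from $S$ by adding $\pm2$ to every odd element; these are two of the translations in \cite[Sect. 3]{BT}. In $S^\pm$, closure under addition can only fail for two odd summands. So if $\eps^+(S)=0$, then $S^+$ is a numerical semigroup with $\eps^-(S^+)=0$ and $w(S^+)=y\,w(S)$. If $\eps^-(S)=0$, then $1\notin S$, and $S^-$ is a numerical semigroup with $\eps^+(S^-)=0$. The two operations are mutually inverse. Therefore
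$$
y\sum_S(1-\eps^+(S))\,w(S)=\sum_S(1-\eps^-(S))\,w(S)\, ,
$$
which is the assertion.
\end{proof}

For an integer $d$, let $D_d$ be the part of the sum in Lemma \ref{lemma2.2} which comes from the semigroups with $3m-F=d$.

\begin{lemma}\label{lemma2.3}
We have $D_{d+2}=\lambda D_d$ for $d\geq9$. Consequently
\begin{equation}\label{eq2.2}
P=(1-\lambda)\sum_{d\leq8}D_d+D_9+D_{10}\, .
\end{equation}
\end{lemma}

\begin{proof}
Write $F=2m+p$, so that $d=m-p$. A tight semigroup has $F\geq\ell\geq 2m-4$, so only the values $p\geq-4$ contribute. Fix $p\geq-4$ and $m\geq p+9$. The subsets of $\bN_0$ which contain $0$, have least positive element $m$ and have largest missing integer $2m+p$ are uniquely written as
$$
S=\{0\}\cup(m+A)\cup X\cup(2m+B)\, ,
$$
where
$$
0\in A\subseteq[0,p+4]\, ,\qquad X\subseteq[m+p+5,\,2m-5]\, ,
$$
and $B\subseteq[-4,\infty)$ omits $p$ and contains all larger integers.

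Take nonzero $s,s'\in S$ and $j\in\{-4,0,4\}$. If $s$ or $s'$ lies outside $m+A$, then $s+s'+j>2m+p$, and so $s+s'+j\in S$. If $s=m+a$ and $s'=m+a'$ with $a,a'\in A$, then $s+s'+j\in S$ exactly when $a+a'+j\in B$. Hence whether $S$ is a semigroup, and the values $\eps^\pm(S)$, depend only on $p$, $A$, $B$ and the parity of $m$.

Keep $p,A,B$ fixed and replace $m$ by $m+2$, which replaces $d$ by $d+2$. The initial run of gaps gains one even and one odd integer. So does the interval in which $X$ is chosen, which had $d-9\geq0$ elements. The remaining gaps keep their parities. Thus $\sum_Xw(S)$ is multiplied by $xy(1+x)(1+y)$, and $D_{d+2}=\lambda D_d$. Now (\ref{eq2.2}) follows from $P=(1-\lambda)\sum_dD_d$.
\end{proof}

\section{On tight semigroups of small multiplicity}\label{s3}

From now on $x$ and $y$ also denote positive real numbers. By (\ref{eq2.2}), the convergence of $P$ is governed by the finite families
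$$
\cR_F:=\{S:\ \text{$S$ is tight},\ F(S)=F,\ 3m(S)\leq F+10\}\, .
$$
We begin with a standard form of the Kleitman--Winston algorithm \cite{KW}; see also \cite{Samotij}. Given a set $G$ of integers, call two integers, possibly equal, {\em neighbours} if their sum lies in $G$.

\begin{lemma}\label{lemma3.1}
Let $F,r\geq1$. There is a family of at most $(F+1)^{F/r}$ subsets of $[1,F]$, depending only on $F$, $r$ and $G$, with the following properties.
\begin{enumerate}
\item[\rm(1)] Each $I\subseteq[1,F]$ with $(I+I)\cap G=\emptyset$ is contained in a member of the family.
\item[\rm(2)] If $C$ is a member, then each $a\in C$ has at most $r$ neighbours in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $I$, start with $C=[1,F]$. As long as some $a\in C$ has more than $r$ neighbours in $C$, take the least such $a$. If $a\notin I$, delete $a$ from $C$. If $a\in I$, mark $a$ and delete its neighbours from $C$. No element of $I$ is ever deleted, and the final set $C$ satisfies (2). The set $M$ of marked integers has at most $F/r$ elements. Running the procedure with $M$ in place of $I$ repeats the same steps, so $M$ determines $C$.
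\end{proof}

\begin{proposition}\label{prop3.1}
If $\lambda(x,y)=1$ and $y\leq1$, then there is $\alpha>0$ such that $w(\cR_F)=O(e^{-\alpha F})$.
\end{proposition}

\begin{proof}
Suppose not. Then $w(\cR_F)\geq e^{-o(F)}$ along some sequence $F\to\infty$, and all estimates below refer to this sequence. We write $a\preceq b$ for $a\leq b+o(F)$, and $a\approx b$ for $a=b+o(F)$. Put $k:=\lceil F^{2/3}\rceil$.

{\bf Step 1: A partition of $\cR_F$.} Let $S\in\cR_F$. By Lemma \ref{lemma2.1} and tightness, $F\leq3\ell/2+2$, and hence
\begin{equation}\label{eq3.1}
\min(\gamma,h)\geq(F-2)/6\, .
\end{equation}
For large $F$ this exceeds $k$. For $i=0,1$ let $G_i$ consist of the $k$ largest gaps of parity $i$, and let $G:=G_0\cup G_1$. Apply Lemma \ref{lemma3.1} with $r=F^{1/3}$, and choose a member of the family which contains $S\cap[1,F]$. Remove from it the even integers below $m_0$ and the odd integers below $m_1$, and call the result $C$. We still have $S\cap[1,F]\subseteq C$. At most $rF\leq k^2$ ordered pairs of elements of $C$ have their sum in $G$. So for $i=0,1$ we may choose $L_i\in G_i$ such that
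\begin{equation}\label{eq3.2}
\#\{n\in C:\ L_i-n\in C\}\leq k\, .
\end{equation}

There are only $\exp(O(F^{2/3}\log F))$ possibilities for $(G,C,L_0,L_1,m_0,m_1)$. Hence one such tuple is shared by all members of a family $\cT\subseteq\cR_F$ with
\begin{equation}\label{eq3.3}
w(\cT)\geq e^{-o(F)}\, .
\end{equation}
The members of $\cT$ also share $m$ and $\ell=\max G_0$. Set $L:=L_0$. Since $\gamma\leq L/2+k$, (\ref{eq3.1}) gives $F/3\preceq L$.

{\bf Step 2: The size of $C$.} Let $U_i$ be the set of positive integers of parity $i$ below $L_i$. Put
$$
V_i:=U_i\cap C\, ,\qquad v_i:=\#V_i\, ,\qquad z_i:=\#(U_i\setminus C)\, ,
$$
and let $U:=U_0\cup U_1$, $V:=V_0\cup V_1$. Let $W$ be the set of positive integers outside $U\cup G$. All gaps of a semigroup $S\in\cT$ lie in $U\cup G$. Therefore $S=\{0\}\cup J\cup W$ for some $J\subseteq V$, and $[1,F]\setminus C\subseteq U\cup G$.

Form a random set $\bS=\{0\}\cup\mathbf J\cup W$ by putting the elements of $V$ into $\mathbf J$ independently, the even ones with probability $1/(1+x)$ and the odd ones with probability $1/(1+y)$. Let $q$ be the probability that $\bS\in\cT$. Then
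$$
w(\cT)=q\cdot x^{z_0}(1+x)^{v_0}\,y^{z_1}(1+y)^{v_1}\cdot e^{O(k)}\, ,
$$
where the last factor accounts for the gaps in $G\setminus U$. Since $z_0+v_0=L/2-1$ and $\lambda^{L/4}=1$, this can be written as
\begin{equation}\label{eq3.4}
w(\cT)=q\cdot\left(\frac{x+xy}{1+x}\right)^{z_0-L/4}\left(\frac1{1+y}\right)^{z_0-v_1}y^{\,z_1-L/4}\cdot e^{O(k)}\, .
\end{equation}

We claim that the three exponents are at least $-o(F)$. By (\ref{eq3.2}), the reflection $n\mapsto L_i-n$ sends all but $O(k)$ elements of $V_i$ into $U_0\setminus C$. Hence $v_1\preceq z_0$ and $v_0\preceq z_0$, and the latter gives $L/4\preceq z_0$. Again by (\ref{eq3.2}), at least $L/4-O(k)$ of the $L/2$ odd integers in $[1,L]$ lie outside $C$, so $L/4\preceq z_1$. This proves the claim.

Now $\lambda=1$ implies $xy<1$. Thus the first two bases in (\ref{eq3.4}) are less than $1$, and the third is at most $1$. Every factor in (\ref{eq3.4}) is therefore at most $e^{o(F)}$, and then by (\ref{eq3.3}) every factor is at least $e^{-o(F)}$. We conclude that
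\begin{equation}\label{eq3.5}
q\geq e^{-o(F)}\qquad\text{and}\qquad v_0\approx v_1\approx L/4\, .
\end{equation}

{\bf Step 3: Two restrictions on $V$.} We show:
\begin{enumerate}
\item[\rm(a)] for $s\in\{m_0,m_1\}$, only $o(F)$ elements $n\in V$ satisfy $n+s\in U$;
\item[\rm(b)] for $s\in\{\ell,F\}$, only $o(F)$ integers $n$ have both $n$ and $s-n$ in $V\cup W$.
\end{enumerate}
Let $\eta>0$ be the least of $\frac1{1+x},\frac x{1+x},\frac1{1+y},\frac y{1+y}$. For $n$ as in (a), the event that $n\in\bS$ and $n+s\notin\bS$ has probability at least $\eta^2$. It excludes $\bS\in\cT$, because $s$ belongs to every member of $\cT$. If there are $u$ such $n$, we can select at least $u/3$ of them for which the pairs $\{n,n+s\}$ are disjoint. The corresponding events are independent, so $q\leq(1-\eta^2)^{u/3}$, and $u=o(F)$ by (\ref{eq3.5}).

In (b) it suffices to count the $n<s/2$. The events $\{n,s-n\}\subseteq\bS$ are then independent and have probability at least $\eta^2$. Each of them excludes $\bS\in\cT$, because $s$ is a gap of every member of $\cT$. We conclude in the same way.

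{\bf Step 4: The contradiction.} Let $i\in\{0,1\}$. The set $V_i$ lies in $[m_i,L_i)$ and has $L/4+o(F)$ elements, all of one parity. It is nonempty for large $F$, as $F/3\preceq L$. Hence $L/2\preceq L_i-m_i$. On the other hand, by (a) all but $o(F)$ elements of $V_0$ lie in $[L_i-m_i,L)$, so that $L/2\preceq L-(L_i-m_i)$. Therefore
$$
L_i-m_i\approx L/2\qquad(i=0,1)\, .
$$
In particular $m_0\approx L/2$. Moreover, by (\ref{eq3.5}), $V_i$ misses only $o(F)$ of the integers of parity $i$ in $[m_i,L_i)$. Consequently
\begin{equation}\label{eq3.6}
\text{$V\cup W$ misses only $o(F)$ integers $n\geq m_i$ of parity $i$}\, .
\end{equation}

Apply (b) with $s=\ell$ to the integers of parity $i$ in $[m_i,\ell-m_i]$. By (\ref{eq3.6}) we get $\ell\preceq2m_i$. For $i=0$ this gives $L\leq\ell\preceq L$. For $i=1$, together with tightness, it gives $2m_1\approx\ell$. Hence $m_0\approx m_1\approx m$, and $V\cup W$ misses only $o(F)$ integers $n\geq m$. Finally, apply (b) with $s=F$ to the integers in $[m,F-m]$. We obtain $F\preceq2m$, which contradicts $3m\leq F+10$.
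\end{proof}

Let $\Omega$ be the set of points $(x,y)$ with positive coordinates such that $P$ converges absolutely at $(\rho x,\rho y)$ for some $\rho>1$. It is open, and $P$ is continuous on it.

\begin{theorem}\label{thm3.1}
There is $y_*>1$ such that every point of the curve $\lambda(x,y)=1$ with $x>0$ and $0<y\leq y_*$ lies in $\Omega$ and satisfies $P(x,y)>0$. If moreover $y\leq1$, then $P(x,y)\geq y$.
\end{theorem}

\begin{proof}
Let $\lambda(x,y)=1$ and $y\leq1$. For $F\geq1$, a member of $\cR_F$ has at most $F$ gaps. By Proposition \ref{prop3.1}, the series $\sum_Fw(\cR_F)$ therefore converges at $(\rho x,\rho y)$ with $\rho=e^{\alpha/2}$. So $(x,y)\in\Omega$ by (\ref{eq2.2}).

For $j\geq n\geq1$, consider the sets which contain $0$, have $m_0=2n$ and $m_1=2j+1$, and contain all even integers from $4n$ on and all odd integers from $2n+2j+1$ on. All of them are semigroups, and together they contribute $(x+x^2)^{n-1}(1+y)^{n-1}y^j$ to $\cN$. Summing over $j$ and $n$, we find that
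$$
\cN\geq\frac{y}{(1-y)(1-\lambda)}\quad\text{coefficientwise}\, .
$$
If $y<1$ and $0<x'<x$, then the series of $P$, $1/(1-y)$ and $1/(1-\lambda)$ converge absolutely at $(x',y)$, so (\ref{eq2.1}) gives $P(x',y)\geq y$. By continuity, $P\geq y$ on the whole arc $0<y\leq1$ of the curve. As $\Omega$ is open and $P$ is continuous, the arc can be prolonged to some $y_*>1$.
\end{proof}

\section{On the growth of $f_\gamma$}\label{s4}

The point of the curve $\lambda=1$ with $y=1$ has first coordinate
$$
\xi:=\frac{\sqrt3-1}{2}=\frac1{1+\sqrt3}\, .
$$

\begin{theorem}\label{thm4.1}
Let $\kappa:=P(\xi,1)/(3-\sqrt3)$. Then $\kappa\geq(3+\sqrt3)/6$, and
$$
f_\gamma=\kappa\,(1+\sqrt3)^\gamma+O(c^\gamma)\quad\text{for some $0<c<1+\sqrt3$}\, .
$$
\end{theorem}

\begin{proof}
By (\ref{eq1.1}), the coefficient of $x^\gamma$ in $(1-y)\cN$ is a polynomial in $y$ whose value at $1$ is $f_\gamma$. Hence
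$$
\sum_{\gamma\geq0}f_\gamma z^\gamma=\frac{P(z,1)}{1-2z-2z^2}\, .
$$
By Theorem \ref{thm3.1} the numerator is holomorphic in a disc about $0$ of radius larger than $\xi$, and $P(\xi,1)\geq1$. The zeros of the denominator are $\xi$ and $-1-\xi$, and $2\xi+4\xi^2=3-\sqrt3$. So after subtracting $\kappa/(1-z/\xi)$ we are left with a function holomorphic in a disc of radius larger than $\xi$. Cauchy's estimate completes the proof.
\end{proof}

\begin{corollary}\label{cor4.1}
As $\gamma\to\infty$,
$$
\frac{f_\gamma}{\varphi^{2\gamma}}\to\infty\, ,\qquad \frac{f_{\gamma+1}}{f_\gamma}\to1+\sqrt3\, ,\qquad \frac{f_{\gamma+1}}{f_0+\cdots+f_\gamma}\to\sqrt3\, .
$$
\end{corollary}

\begin{remark}\label{rem4.1}
A positive answer to (A) would have made the last two limits $\varphi^2$ and $\varphi$; see \cite[Sect. 5]{BT}. The last values of these quotients tabulated there are $2.79$ and $1.80$.
\end{remark}

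\begin{remark}\label{rem4.2}
The curve also passes through $(1/\varphi,1/\varphi)$, and
$$
\sum_{g\geq0}n_gz^g=\frac{P(z,z)}{(1-z^3)(1-z-z^2)}\, .
$$
Thus Theorem \ref{thm3.1}, used at this single point, yields Zhai's theorem with an exponentially small error. This consequence is known, and \cite{Zhu} has an explicit error term.
\end{remark}

\section{On the asymptotics of $N_\gamma(g)$}\label{s5}

For $t>0$ put $\mu(t):=(1+2t)/(1+t)$ and $\omega(t):=t/(1+t)^2$. As $y$ increases from $0$ to $\infty$ along the curve $\lambda=1$, the coordinate $x$ decreases from $\infty$ to $0$, so $\mu(y)/\mu(x)$ increases from $1/2$ to $2$. Hence for each $\beta\in(3/2,3)$ there is a unique pair $(x_\beta,y_\beta)$ of positive numbers, depending continuously on $\beta$, with
\begin{equation}\label{eq5.1}
\lambda(x_\beta,y_\beta)=1\, ,\qquad \mu(y_\beta)=(\beta-1)\,\mu(x_\beta)\, .
\end{equation}
Define $\sigma=\sigma(x,y)>0$ by
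$$
\sigma^2:=\frac{\mu(x)^2\,\omega(y)+\mu(y)^2\,\omega(x)}{\mu(x)^3}\, .
$$
We have $\mu(\xi)=3-\sqrt3$, $\omega(\xi)=3\sqrt3-5$, $\mu(1)=3/2$ and $\omega(1)=1/4$. It follows that $(x_\theta,y_\theta)=(\xi,1)$ and $\sigma(\xi,1)=\sigma_0$.

Let $H(i,j)$ be the term of bidegree $(i,j)$ in the series $1/(1-\lambda)$, evaluated at a point $(x,y)$ of the curve. It is $0$ if $i$ or $j$ is negative. The next lemma is a local limit theorem of a familiar kind (cf. \cite{PW}), and we include a direct proof.

\begin{lemma}\label{lemma5.1}
For $i\geq1$ put $s:=(j-i\mu(y)/\mu(x))/\sqrt i$. The following hold uniformly for $(x,y)$ in a compact arc of the curve.
\begin{enumerate}
\item[\rm(1)] For all $i\geq0$ we have $\sum_jH(i,j)\leq1$ and $\max_jH(i,j)=O(1/\sqrt{1+i})$.
\item[\rm(2)] As $i\to\infty$, uniformly for bounded $s$,
$$
\sqrt i\,H(i,j)=\frac{\exp(-s^2/(2\sigma^2))}{\mu(x)\,\sigma\sqrt{2\pi}}+o(1)\, .
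$$
\item[\rm(3)] As $i\to\infty$, uniformly in $j$, we have $\sum_{j'\leq j}H(i,j')=\Phi(s/\sigma)/\mu(x)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_n$ be the position after $n$ steps of a random walk from $0$ whose steps equal $1$ with probability $1/(1+x)$ and $2$ otherwise. A step has mean $\mu(x)$ and variance $\omega(x)$. Define $Y_n$ in the same way from $y$. Expanding $\sum_n\lambda^n$ and using $\lambda(x,y)=1$, we get
\begin{equation}\label{eq5.2}
H(i,j)=\sum_{n\geq0}\Pr(X_n=i)\Pr(Y_n=j)\, .
\end{equation}

(1) The events $X_n=i$ are disjoint, and they are empty for $n<i/2$. Since $Y_n-n$ is binomial, $\Pr(Y_n=j)=O(1/\sqrt{1+n})$. Both bounds follow.

(2) Let $\nu:=i/\mu(x)$, write $n=\nu+u\sqrt\nu$, and fix a large $R$. If $X_n=i$ for some $n$ with $|u|>R$, then $X_{\lfloor\nu-R\sqrt\nu\rfloor}\geq i$ or $X_{\lceil\nu+R\sqrt\nu\rceil}\leq i$. For large $i$ this has probability $O(R^{-2})$ by Chebyshev's inequality. So these $n$ contribute $O(R^{-2}i^{-1/2})$ to (\ref{eq5.2}). For $|u|\leq R$, the de Moivre--Laplace theorem shows that the $n$-th term is
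$$
\frac{1+o(1)}{2\pi\nu\sqrt{\omega(x)\omega(y)}}\,\exp\left(-\frac{\mu(x)^2u^2}{2\omega(x)}-\frac{\big(s\sqrt{\mu(x)}-\mu(y)u\big)^2}{2\omega(y)}\right)\, .
$$
These terms form a Riemann sum in $u$ with mesh $\nu^{-1/2}$. The integral of the exponential over the real line equals
$$
\sqrt{\frac{2\pi\,\omega(x)\omega(y)}{\mu(x)^3\sigma^2}}\ \exp\left(-\frac{s^2}{2\sigma^2}\right)\, .
$$
Letting first $i\to\infty$ and then $R\to\infty$, we obtain (2).

(3) Let $b:=x/(1+x)$. The sum $\sum_jH(i,j)=\sum_n\Pr(X_n=i)$ is the coefficient of $z^i$ in $1/((1-z)(1+bz))$, and it tends to $1/(1+b)=1/\mu(x)$. By (2), the sum over those $j$ for which $s$ lies in a bounded interval $[s_1,s_2]$ is $(\Phi(s_2/\sigma)-\Phi(s_1/\sigma))/\mu(x)+o(1)$. Hence the terms with $|s|>R$, which are nonnegative, add up to $2\Phi(-R/\sigma)/\mu(x)+o(1)$. Letting $R\to\infty$ gives (3).
\end{proof}

Define $\delta>0$ by $y_{\theta+\delta}=y_*$. By Theorem \ref{thm3.1}, the function
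$$
K(\beta):=\frac{P(x_\beta,y_\beta)}{\mu(x_\beta)\,\sigma(x_\beta,y_\beta)\sqrt{2\pi}}
$$
is continuous and positive on $(3/2,\theta+\delta]$.

\begin{theorem}\label{thm5.1}
Let $\gamma\to\infty$ and write $\beta=g/\gamma$.
\begin{enumerate}
\item[\rm(1)] Uniformly for $\beta$ in a compact subset of $(3/2,\theta+\delta]$,
$$
N_\gamma(g)-N_\gamma(g-1)=\frac{K(\beta)+o(1)}{\sqrt\gamma\ x_\beta^{\gamma}\,y_\beta^{g-\gamma}}\, .
$$
\item[\rm(2)] Uniformly for $\beta$ in a compact subset of $(3/2,\theta)$,
$$
N_\gamma(g)=\frac{K(\beta)+o(1)}{(1-y_\beta)\sqrt\gamma\ x_\beta^{\gamma}\,y_\beta^{g-\gamma}}\, .
$$
\item[\rm(3)] Uniformly for all $g$,
$$
N_\gamma(g)=\kappa\,(1+\sqrt3)^\gamma\left(\Phi\left(\frac{g-\theta\gamma}{\sigma_0\sqrt\gamma}\right)+o(1)\right)\, .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=g-\gamma$.

(1) Take $(x,y)=(x_\beta,y_\beta)$. Comparing coefficients in $(1-y)\cN=P/(1-\lambda)$ gives
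$$
\sqrt\gamma\,x^\gamma y^h\big(N_\gamma(g)-N_\gamma(g-1)\big)=\sum_{i,j}p_{ij}x^iy^j\cdot\sqrt\gamma\,H(\gamma-i,h-j)\, .
$$
The point $(x,y)$ stays in a compact subset of $\Omega$, so $|p_{ij}|x^iy^j=O(\rho^{-i-j})$ uniformly, for some $\rho>1$. For $0\leq i\leq\gamma$ we have $\gamma\leq(1+i)(1+\gamma-i)$, and so $\sqrt\gamma\,H(\gamma-i,h-j)=O(\sqrt{1+i})$ by Lemma \ref{lemma5.1}(1). The sum is therefore dominated by a fixed convergent series.

For fixed $i,j$, the parameter $s$ attached to $(\gamma-i,h-j)$ is $O(\gamma^{-1/2})$ by (\ref{eq5.1}). By Lemma \ref{lemma5.1}(2), $\sqrt\gamma\,H(\gamma-i,h-j)=1/(\mu(x)\sigma\sqrt{2\pi})+o(1)$. Hence the sum is $K(\beta)+o(1)$.

(2) Now $y_\beta$ stays below a constant less than $1$. The same argument thus applies with the series $P/(1-y)$ in place of $P$.

(3) Take $(x,y)=(\xi,1)$. By (\ref{eq2.1}),
$$
\xi^\gamma N_\gamma(g)=\sum_{i,j}p_{ij}\,\xi^i\sum_{j'\leq h-j}H(\gamma-i,j')\, .
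$$
The inner sums lie between $0$ and $1$, and $\sum|p_{ij}|\xi^i<\infty$. Let $s_0:=(g-\theta\gamma)/\sqrt\gamma$. For fixed $i,j$, the parameter attached to $(\gamma-i,h-j)$ is $(1+o(1))s_0+o(1)$. By Lemma \ref{lemma5.1}(3), the inner sum is then $\Phi(s_0/\sigma_0)/\mu(\xi)+o(1)$, uniformly in $g$. Since $P(\xi,1)/\mu(\xi)=\kappa$, the result follows.
\end{proof}

Together with Theorem \ref{thm4.1}, part (3) gives (\ref{eq1.3}), and hence the asymptotic counterpart of (\ref{eq1.1}).

\begin{corollary}\label{cor5.1}
Let $g$ depend on $\gamma$, and let $\gamma\to\infty$. Then $N_\gamma(g)/f_\gamma\to1$ if and only if $(g-\theta\gamma)/\sqrt\gamma\to+\infty$, and $N_\gamma(g)/f_\gamma\to0$ if and only if $(g-\theta\gamma)/\sqrt\gamma\to-\infty$.
\end{corollary}

\begin{remark}\label{rem5.1}
The transition is already visible in the tables of \cite{BT}. For $\gamma=9$ we have $\theta\gamma=19.6\ldots$, and the values of $N_9(g)/f_9$ at $g=18,19,20$ are about $0.34$, $0.56$, $0.73$. The value $1$ is reached only at $g=27$.
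\end{remark}

\section{Further results on the monotonicity of $N_\gamma(g)$}\label{s6}

Theorem \ref{thm5.1}(1) does not cover the case in which $g/\gamma$ tends to $3/2$. There we argue by double counting, with no attempt to optimize the constant.

\begin{proposition}\label{prop6.1}
If $0\leq2g-3\gamma\leq2^{-28}\gamma-2$, then $N_\gamma(g+1)>N_\gamma(g)$.
\end{proposition}

\begin{proof}
Put $h:=g-\gamma$, $t:=2g-3\gamma=2h-\gamma$ and $\tau:=t+2$. Let $S\in\cS_\gamma(g)$. Call an odd gap $n$ {\em loose} if $\ell-n\notin S$. Let $b$ be the number of loose gaps, and let $c$ be the number of positive even elements of $S$ below $\ell$.

The map $n\mapsto\ell-n$ matches the odd elements of $S$ below $\ell$ with the $h-b$ odd gaps which are not loose. Counting the even and the odd integers in $[1,\ell]$, we get $\gamma+c=\ell/2\leq2h-b$. Thus
\begin{equation}\label{eq6.1}
b+c\leq t\, ,\qquad\gamma\leq\ell/2\leq\gamma+t\, .
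\end{equation}
By doubling, $S$ has at most $c$ odd elements $n\leq\ell/2$. An odd gap above $\ell/2$ is either loose or the reflection of such an element, so there are at most $t$ odd gaps above $\ell/2$. Hence $S$ differs in at most $3t$ integers from
$$
E:=\{0\}\cup\{n\ \text{even}:n>\ell\}\cup\{n\ \text{odd}:n>\ell/2\}\, .
$$
If $n$ is odd and $\ell/2<n<\ell-m_1$, then either $n$ is a gap or $n+m_1$ is an even element of $S$ below $\ell$. So there are at most $2t$ such $n$, and
\begin{equation}\label{eq6.2}
m_1\geq\ell/2-4t-2\, .
\end{equation}

{\bf Case $m_0\geq10\tau$.} Of the $3\tau$ odd integers in $(\ell/2,\ell/2+6\tau]$, at least $2\tau$ belong to $S$. By (\ref{eq6.2}) each such $n$ is less than $m_0+m_1$, so it is not a sum of two nonzero elements of $S$. Then $S\setminus\{n\}$ belongs to $\cS_\gamma(g+1)$ and has $n$ as a loose gap. By (\ref{eq6.1}) in genus $g+1$, a member of $\cS_\gamma(g+1)$ has at most $\tau$ loose gaps. Hence at most $N_\gamma(g+1)/2$ semigroups $S$ fall under this case.

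{\bf Case $m_0<10\tau$.} There are at most $5\tau^2\leq2^{3\tau}$ choices for $(\ell,m_0)$. The semigroup $S$ meets each residue class modulo $m_0$ in a final segment, which is determined by the difference $\#(S\setminus E)-\#(E\setminus S)$ computed within that class. The absolute values of these $m_0$ differences add up to at most $3t$. This leaves at most $2^{m_0}\binom{m_0+3t}{m_0}\leq2^{23\tau}$ possibilities. Hence at most $2^{26\tau}$ semigroups $S$ fall under this case.

It remains to show that $2^{26\tau}<N_\gamma(g+1)/2$. Let $h':=h+1=(\gamma+\tau)/2$, so that $h'>2^{27}\tau$. Take $0$, all odd integers from $2h'+1$ on, all even integers from $4h'+2$ on, and any $\tau$ of the $h'$ even integers in $[2h'+2,4h']$. The result is a semigroup with $h'$ odd gaps and $2h'-\tau=\gamma$ even gaps. Therefore $N_\gamma(g+1)\geq\binom{h'}{\tau}\geq(h'/\tau)^\tau>2^{27\tau}$.
\end{proof}

\begin{theorem}\label{thm6.1}
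For all sufficiently large $\gamma$,
$$
N_\gamma(g+1)>N_\gamma(g)\quad\text{whenever}\quad3\gamma/2\leq g\leq(\theta+\delta)\gamma-1\, .
$$
\end{theorem}

\begin{proof}
If $g+1\leq(3/2+2^{-29})\gamma$, use Proposition \ref{prop6.1}. Otherwise use Theorem \ref{thm5.1}(1) for $3/2+2^{-29}\leq\beta\leq\theta+\delta$, where $K$ has a positive minimum.
\end{proof}

\begin{remark}\label{rem6.1}
For a fixed genus, (B) concerns the range $g/3<\gamma\leq2g/3$. For large $g$, Theorem \ref{thm6.1} settles it for $g/\theta\leq\gamma\leq2g/3$, where $1/\theta=0.458\ldots$. Our proof gives no numerical value for $\delta$ or for the point from which the theorem holds, and it leaves (B) open for $(\theta+\delta)\gamma-1<g<3\gamma-1$.
\end{remark}

\end{document}
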